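\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OPT}{OPT}

\title{Exact and Fully Polynomial Algorithms for\\
Preemptive Scheduling with Batch Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study makespan minimization for $n$ jobs from $c$ classes on $m$ identical
machines, where a machine needs a setup before it can work on another class.
A job may be interrupted and moved, but it never runs on two machines at once.
The best published approximation ratio is $4/3+\eps$.

We prove that some optimal schedule has at most $c+5m-4$ setups and at most
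$c(c-1)$ machines that ever change class. Two algorithms follow. The first
computes an \emph{optimal} schedule on any number of machines in time
$\oh(n\log n)+2^{\oh(c^2\log c)}$. With a larger function of $c$, it also solves
the problem for sequence-dependent setups that obey the triangle inequality and
may be asymmetric. The second is a $(1+\eps)$-approximation with running time
$\oh(n)+(m/\eps)^{\oh(m)}$. This is a linear-time FPTAS for every fixed $m$ and
settles a case left open by Deppert and Jansen (SPAA 2019).
\end{abstract}

\section{Introduction}

Without setups, preemptive scheduling on identical machines is solved by
McNaughton's wrap-around rule, which needs at most $m-1$ preemptions \cite{McN}.
We ask how much of this simplicity survives when there are setup times.

An instance consists of $m$ identical machines and $n$ jobs, partitioned into
nonempty classes $C_1,\dots,C_c$. Job $j$ has a processing time
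$t_j\in\mathbb N$. It may be cut into finitely many pieces, no two of which may
run at the same time. Every machine starts in state $0$. A machine in state $a$
needs an uninterrupted \emph{setup} of integer length $s(a,i)\ge0$ to enter
state $i$, and only in that state can it process jobs of $C_i$. As usual, we assume
\[
 s(i,i)=0\qquad\text{and}\qquad s(a,b)\le s(a,i)+s(i,b),
\]
and we write $s_i=s(0,i)$. The goal is to minimize the makespan.

Setups are \emph{sequence-independent} if $s(a,i)=s_i$ for all $a\ne i$. This is
the problem $\mathrm P|\mathrm{pmtn},\mathrm{setup}=s_i|C_{\max}$. In the general
case they are called \emph{sequence-dependent}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Setups & Fixed & Published & This paper\\ \hline
sequence-independent & $m$ & $4/3+\eps$ \cite{DFJ} &
  $1+\eps$ in $\oh(n)+(m/\eps)^{\oh(m)}$\\
sequence-independent & $c$ & $4/3+\eps$ \cite{DFJ} &
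  exact in $\oh(n\log n)+2^{\oh(c^2\log c)}$\\
sequence-dependent & $c$ & -- &
  exact in $\oh(n\log n)+2^{2^{\oh(c)}}$\\ \hline
\end{tabular}
\caption{Results for the preemptive problem with classes of arbitrary size}
\end{table}

\para{Related results.}
The model is due to Monma and Potts \cite{MP89}. They solved several
single-machine problems in polynomial time for fixed $c$. They also proved the
preemptive makespan problem NP-hard on two machines when $c$ is part of the
input. For sequence-independent setups they later gave a ratio that tends to $2$
as $m$ grows \cite{MP93}. Deppert and Jansen \cite{DJ} reached $3/2$ in time
$\oh(n\log n)$, and Deppert, Fischer and Jansen \cite{DFJ} reached $4/3+\eps$ in
time $\oh(n^2\log(1/\eps))$.

More is known if each class is a single job. For this case Schuurman and
Woeginger \cite{SW} gave a $(4/3+\eps)$-approximation, and Jansen, Klein, Maack
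and Rau \cite{JKMR} gave an EPTAS whose running time is doubly exponential in
$1/\eps$.

For fixed $m$, FPTASs are known when pieces of a job may run in parallel
\cite{CYZ} and when jobs may not be cut at all \cite{MMMR}. The preemptive entry
is the empty cell in the overview table of \cite{DJ}. The conclusion of that
paper proposes both fixed $m$ and sequence-dependent setups for further study.

\para{Our Contribution.}
We bound the number of class changes in an optimal schedule, once in terms of
$m$ and $c$, and once in terms of $c$ alone. Neither bound costs anything in the
makespan, and neither depends on $n$ or on the numbers in the input. The first
gives an FPTAS for fixed $m$. The second shows that the problem is
fixed-parameter tractable in $c$, with $m$ part of the input and even with
sequence-dependent setups. We know of no earlier polynomial algorithm for
general fixed $c$. We do not improve the approximation ratio when both $m$ and
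$c$ are large.

\para{Algorithmic Ideas.}
The usual way to remove preemptions is to shift load around cycles of an
assignment graph, as in \cite{LST}. Here this may make a job overlap with itself.
We therefore leave the jobs aside and record, for each class and each $k$, the
times at which at least $k$ machines work on the class. We call such a set a
\emph{track}. Only the lengths of the tracks matter. Whenever shifting makes two
parts of a track collide, two machines can exchange their futures, and this
saves a setup. Schuurman and Woeginger \cite{SW} used exchange arguments of this
kind for single-job classes. For larger classes the new difficulty is the number
of tracks. We bound it with a potential that forces the tracks of a class to
stay nested under every admissible rearrangement, including a reversal of time
on part of the schedule.

\section{Preliminaries}

\para{Notation.}
Let $P(C_i)$ be the total processing time of class $i$. Let $P_{i,k}$ be the
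total processing time of its $k$ longest jobs, with $P_{i,k}=P(C_i)$ for
$k\ge|C_i|$. Put $N=\sum_i(s_i+P(C_i))$. By the triangle inequality, no job of
class $i$ starts before time $s_i$, so $\OPT\ge\max_i(s_i+P_{i,1})$. If $m\ge n$,
one job per machine attains this bound. Hence we assume $m<n$. Running times
count arithmetic operations.

\begin{definition}[Frames]
A \emph{batch} of class $i$ is an interval $[x,y]$, $x\le y$, labelled with $i$.
A \emph{$T$-frame} gives each machine a possibly empty sequence of batches that
end by time $T$. A batch $[x,y]$ of class $i$ must satisfy $x\ge s_i$ if it is
first on its machine, and $x\ge y'+s(a,i)$ if it directly follows a batch
$[x',y']$ of class $a$.

Let $n_i(t)$ be the number of batches of class $i$ that contain $t$, and put
\[
 G_{i,k}=\int_0^T\min\{k,n_i(t)\}\,dt .
\]
The frame is \emph{sufficient} if $G_{i,k}\ge P_{i,k}$ for all $i$ and all $k\ge1$.
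\end{definition}

By the triangle inequality, all batches of class $i$ lie in $[s_i,T]$, and
deleting a batch from a frame leaves a frame.

\para{Properties.}
The first lemma is the classical staircase rule, see Sahni \cite{Sahni} and
Schmidt \cite{Schmidt}. We include the short proof.

\begin{lemma}\label{fill}
A schedule of makespan at most $T$ exists if and only if a sufficient $T$-frame
exists. Given such a frame, a class $i$ with $b$ batches and $d$ distinct
endpoints can be scheduled inside its batches in time $\oh(|C_i|+b\log b+bd)$.
\end{lemma}
\begin{proof}
In a schedule, take the maximal runs of one class on one machine as batches. At
time $t$, any $k$ jobs of class $i$ occupy at most $\min\{k,n_i(t)\}$ machines.
So the frame is sufficient.

Conversely, fix a class $i$. Cut the time axis at the endpoints of its batches
and sort the segments by decreasing $n_i$. In each segment, number the available
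machines $1,2,\dots$ and call these numbers levels. On the sorted axis, level $k$
is available during an interval $[0,L_k]$, where $L_1\ge L_2\ge\cdots$ and
$L_1+\dots+L_k=G_{i,k}\ge P_{i,k}$. Missing levels have length $0$.

Take any job $j$ and the last index $k$ with $L_k\ge t_j$. Give $j$ all of level
$k+1$ and the last $t_j-L_{k+1}$ units of level $k$. The second piece starts at
$L_k+L_{k+1}-t_j\ge L_{k+1}$, so the pieces do not overlap. The two levels are
replaced by one of length $L_k+L_{k+1}-t_j\in[L_{k+1},L_k]$. For $h<k$, the sum of
the first $h$ levels is unchanged. For $h\ge k$, it is at least $P_{i,h+1}-t_j$,
which is at least the total of any $h$ remaining jobs. So we can continue by
induction.

Each job either fits on the shortest positive level, which takes constant time,
or removes a level after a search in time $\oh(\log b)$. Returning to the
original time axis adds $\oh(bd)$ cuts.
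\end{proof}

A \emph{track} is a set $X$ of batches of one class with pairwise disjoint
interiors. Its length $|X|$ is the total length of these batches.

\begin{lemma}\label{tracks}
Let the batches of class $i$ be partitioned into tracks $X_1,\dots,X_r$. Then
$G_{i,k}\ge\sum_{h\le\min\{k,r\}}|X_h|$. The inequality is strict if some $X_h$
with $h>k$ covers a set of positive measure that $X_k$ does not cover.
\end{lemma}
\begin{proof}
For almost all $t$, the number of tracks among the first $k$ that cover $t$ is at
most $k$ and at most $n_i(t)$. On the set in the second statement it is smaller
than both.
\end{proof}

\section{Overview}

Both algorithms rest on the following theorem, which we prove in
Section~\ref{structure}.

\begin{theorem}\label{thm:structure}
For sequence-independent setups, some optimal schedule has at most $c+5m-4$
setups and at most $c(c-1)$ machines that process more than one class. For
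sequence-dependent setups, some optimal schedule has at most $c^2\,2^c$ such
machines.
\end{theorem}

So if there are few classes, almost every machine serves a single class. A greedy
rule determines how many such machines each class gets, up to an error that
depends only on $c$. For the other machines we enumerate the class sequences and
find the times by a small linear program (Section~\ref{classes}).

\begin{theorem}\label{thm:exact}
An optimal schedule can be computed in time $\oh(n\log n)+2^{\oh(c^2\log c)}$ for
sequence-independent setups, and in time $\oh(n\log n)+2^{2^{\oh(c)}}$ for
sequence-dependent setups.
\end{theorem}

If there are few machines, the position in time matters for only $\oh(m)$
batches. We guess these positions. What remains is a packing problem with
$\oh(m)$ bins (Section~\ref{machines}).

\begin{theorem}\label{thm:fptas}
For sequence-independent setups and $0<\eps\le\frac12$, there is a
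$(1+\eps)$-approximation with running time $\oh(n)+(m/\eps)^{\oh(m)}$.
\end{theorem}

The exponent is close to best possible. An instance of $\mathrm P||C_{\max}$
embeds with relative error at most $\eps$: a job of size $p$ becomes a class with
one unit job and setup $\lceil n/\eps\rceil p$. Under the Exponential Time
Hypothesis, $\mathrm P||C_{\max}$ has no approximation scheme with running time
$(1/\eps)^{\oh(m^{1-\delta})}+n^{\oh(1)}$ for any $\delta>0$ \cite{CJZ}.

\section{The Structure of Optimal Schedules}\label{structure}

Fix any $T\ge\OPT$. Setups may be sequence-dependent unless stated otherwise.

\subsection{Canonical Frames}

A sufficient $T$-frame is \emph{extremal} if it has as few batches as possible
and, subject to this, maximizes
\[
 \Phi=\sum_{i=1}^c\sum_{k=1}^m G_{i,k}.
\]
Such a frame exists. For a given number of batches there are finitely many class
sequences, the admissible endpoints form a compact set, and each $G_{i,k}$ is
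continuous in the endpoints.

\begin{lemma}\label{contact}
Every extremal frame has the following properties.
\begin{enumerate}
\item[(i)] All batches have positive length, and consecutive batches on a machine
belong to different classes.
\item[(ii)] Every gap before a batch equals the required setup time, and the last
batch of every used machine ends at $T$.
\item[(iii)] No batch ends at the time $x$ at which a batch of the same class $i$
starts. For sequence-independent setups, no batch of class $i$ ends in
$[x-s_i,x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise we delete a batch or merge two batches.

(ii) Otherwise we extend a batch, which increases $G_{i,m}=\int n_i$.

(iii) Let a batch $A$ of class $i$ end at $y$ and a batch $B$ of class $i$ start
at $x$. Assume $y=x$ or, for sequence-independent setups, $y\in[x-s_i,x]$. By (i),
they lie on different machines $u$ and $u'$. Extend $A$ to the end of $B$ and
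delete $B$. Then exchange the remaining sequences: $u$ continues with the batches
that followed $B$, and $u'$ continues with those that followed $A$.

Only one junction needs a check. Let $a$ be the state of $u'$ before $B$, and let
$b$ be the class that followed $A$. If $y=x$, the new gap on $u'$ is at least
$s(a,i)+s(i,b)\ge s(a,b)$. In the sequence-independent case, $u'$ is free from
time $x-s_i\le y$ on, and the setup for $b$ starts at $y$. So we obtain a frame
with fewer batches. No $G_{i,k}$ has decreased, a contradiction.
\end{proof}

Let $U_{i,k}=\{t:n_i(t)\ge k\}$. An extremal frame is \emph{canonical} if, for each
class $i$, its batches are exactly the connected components of
$U_{i,1},U_{i,2},\dots$, counted with multiplicity.

\begin{lemma}
A canonical frame exists.
\end{lemma}
\begin{proof}
Take an extremal frame. By Lemma~\ref{contact}, each $U_{i,k}$ is a union of
disjoint closed intervals of positive length. At every time, as many of these
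intervals start as batches of class $i$ start, and the same holds for ends.

Regard each setup as a link, leading from state $0$ or from the end of a batch to
the start of a batch. Replace the batches by the intervals above, and attach each
link to a start and an end with the same class and time as before. Every new
batch has one incoming link and at most one outgoing link. Time increases
strictly along a sequence of linked batches, so they form chains, one for each
link from state $0$. Put each chain on its own machine. The number of batches and
all functions $n_i$ are unchanged.
\end{proof}

Fix a canonical frame $F$. \emph{Its} tracks are the nonempty sets $U_{i,k}$. A
class has at most $m$ of them, and $G_{i,k}(F)$ is the total length of the $k$
longest. Two batches of one track are at positive distance.

\begin{lemma}[Rigidity]\label{rigid}
Let $F'$ be a $T$-frame with as many batches as $F$. Suppose that the batches of
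each class $i$ in $F'$ are partitioned into as many tracks as in $F$, and that for
every $k$ the $k$ longest of them have total length at least $G_{i,k}(F)$. Then
\begin{enumerate}
\item[(i)] $F'$ is extremal,
\item[(ii)] each class has the same multiset of track lengths in $F'$ as in $F$, and
\item[(iii)] any two tracks of a class in $F'$ are nested, up to a set of measure zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{tracks} with the tracks sorted by decreasing length. It gives
$G_{i,k}(F')\ge G_{i,k}(F)$ for all $i$ and $k$, so $F'$ is sufficient. As $F$
maximizes $\Phi$, equality holds for all $k\le m$. This proves (i) and (ii). The
strict case of Lemma~\ref{tracks} cannot occur, which proves (iii).
\end{proof}

A \emph{spread} moves some length $\delta>0$ from one track to another track of
the same class that is at least as long. It does not decrease the total length of
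the $k$ longest tracks for any $k$, and it changes the multiset of lengths. By
Lemma~\ref{rigid}(ii), no modification of $F$ can have the sole effect of
spreading the tracks of one or more classes.

\subsection{Components}

Let $H$ be the bipartite multigraph whose nodes are the used machines and the
tracks of $F$. Each batch is an edge between its machine and its track.

Consider a cycle of $H$, or a path between two tracks. To \emph{shift} along it
means to lengthen and shorten its batches alternately by $\delta$, keeping all
gaps between consecutive batches. Each machine on it gains and loses $\delta$, so
its last batch still ends at $T$. For small $\delta$ the lengths stay positive
and the batches of each track stay disjoint. A shift along a cycle preserves all
track lengths. A shift along a path moves $\delta$ from one end track to the
other, in whichever direction we choose.

\begin{lemma}\label{forest}
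$H$ is a forest, and no component contains two tracks of the same class.
\end{lemma}
\begin{proof}
Shift along a cycle, increasing $\delta$ until a batch reaches length zero or two
batches of one track touch. At that moment the tracks are still tracks and have
their old lengths. The frame is extremal by Lemma~\ref{rigid}(i), which
contradicts Lemma~\ref{contact}.

If a path joins two tracks of one class, a small shift along it toward the longer
one is a spread.
\end{proof}

A machine is \emph{dedicated} if it has exactly one batch. By
Lemma~\ref{contact}(ii) this batch is $[s_i,T]$, so it is a whole track and forms
a component of $H$ with its machine. All other components are called
\emph{mixed}. Their machines have at least two batches each, and so they involve
at least two classes.

\begin{lemma}\label{components}
A mixed component has at most $c-1$ machines and at most $2c-2$ batches. There are
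at most $c\,2^c$ mixed components.
\end{lemma}
\begin{proof}
A component with $\mu$ machines and $\tau$ tracks has $\mu+\tau-1$ batches. If it
is mixed, this number is at least $2\mu$. Hence $\mu\le\tau-1\le c-1$ by
Lemma~\ref{forest}, which gives the first claim.

For the second claim we show that no two mixed components $K,K'$ have the same
classes and the same number of machines. Suppose they do. Then they also have the
same number of batches. Let $L_i$ and $L'_i$ be the lengths of their tracks of
class $i$.

If $L_i>L'_i$ for all their classes, replace $K'$ by a copy of $K$. This
contradicts Lemma~\ref{rigid}(ii). The reverse case is symmetric. In the remaining
case there are classes $i\ne i'$ with $L_i\ge L'_i$ and $L_{i'}\le L'_{i'}$. Shift
a small $\delta$ from class $i'$ to class $i$ in $K$, and from class $i$ to class
$i'$ in $K'$. This is a spread in both classes, again a contradiction.
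\end{proof}

\subsection{Sequence-Independent Setups}

Now let the setups be sequence-independent. The \emph{block} of a batch $[x,y]$
of class $i$ is $[x-s_i,y]$. By Lemma~\ref{contact}, the blocks of a used machine
tile $[0,T]$, and the blocks of one track are disjoint.

A batch, or its block, is \emph{loose} if it forms a track by itself, and
\emph{tied} otherwise. A \emph{window} is a maximal run of consecutive loose
blocks on one machine. We use two operations.
\begin{itemize}
\item \emph{Permuting} the blocks of a window. This moves no tied batch.
\item \emph{Mirroring} a component of $H$, that is, reversing the order of the
blocks on all its machines. Each block keeps its setup at the front, so all
batches of class $i$ in the component are reflected by the same map
$t\mapsto T+s_i-t$.
\end{itemize}
Both operations produce a frame in which every track is still a track of the same
length. By Lemma~\ref{rigid}(iii), the tracks of each class are nested after any
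sequence of these operations.

\begin{lemma}\label{count}
$F$ has at most $2m-2$ tied batches, at most $3m-2$ windows, and at most $c+5m-4$
batches in total.
\end{lemma}
\begin{proof}
Suppose that $\tau$ tracks have more than one batch. Together with the machines
they span a forest whose edges are the tied batches. It has at least $2\tau$ and
at most $m+\tau-1$ edges. Thus $\tau\le m-1$, and at most $2m-2$ batches are tied.
A machine has at most one more window than it has tied batches, so there are at
most $3m-2$ windows.

In each class that has loose batches, mark a shortest one. Let $X$ be an unmarked
loose batch and $Y$ the marked batch of its class. By Lemma~\ref{forest} they lie
in different windows. Move the block of $X$ to the left end of its window, and
then to the right end. By nestedness, $X$ contains $Y$ in both positions. So the
two positions of the block overlap in positive length, and the block is longer
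than half of its window. Each window therefore holds at most one unmarked batch.
In total there are at most $c+(3m-2)+(2m-2)$ batches.
\end{proof}

\begin{lemma}\label{mirror}
$F$ has at most $c$ mixed components.
\end{lemma}
\begin{proof}
Take a mixed component and delete the tracks that consist of one batch. A tree
remains in which every track has degree at least two. So some machine has degree
at most one in this tree, that is, at most one tied batch. This machine has at
least two batches, so its first or its last batch is loose. Choose one such batch
for each mixed component.

Suppose two components choose batches of the same class $i$. After mirroring, one
of them is first on its machine and the other is last. They are then
$[s_i,y]$ with $y<T$ and $[x,T]$ with $x>s_i$. These two tracks are not nested, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
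Fill a canonical $\OPT$-frame using Lemma~\ref{fill}. The schedule has at most one
setup per batch, and only machines of mixed components change class. The bounds
follow from Lemmas~\ref{components}, \ref{count} and \ref{mirror}.
\end{proof}

\section{Few Classes}\label{classes}

Let $E=2c^2$ for sequence-independent setups and $E=2c^2\,2^c$ in general. By
Lemmas~\ref{components} and \ref{mirror}, the mixed components of a canonical
frame contain at most $E$ batches.

\begin{algorithm}[h]
\caption{An Exact Algorithm}\label{alg:exact}
\begin{enumerate}
\item Sort the jobs of each class and compute the values $P_{i,k}$
\item Compute an estimate $a_i$ for the number of dedicated machines of each class
\item Enumerate all patterns
\item Solve the linear program of each pattern, and fill the best frame using
Lemma~\ref{fill}
\end{enumerate}
\end{algorithm}

\para{Step 2.}
If $m<c$, put $a_i=0$ for all $i$. Otherwise start with $a_i=1$ for all $i$. As
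long as $\sum_ia_i<m$, increase $a_i$ by one for a class that maximizes
$s_i+P(C_i)/a_i$. Let $T_1$ be the final value of this maximum.

\para{Step 3.}
A \emph{pattern} consists of
\begin{itemize}
\item integers $q_i\ge0$ with $|q_i-a_i|\le E$, the numbers of dedicated machines,
\item class sequences for at most $m-\sum_iq_i$ further machines, with at most $E$
batches in total, and
\item for each class $i$, a partition of its batches on these further machines into
ordered lists $X_{i,1},\dots,X_{i,e_i}$.
\end{itemize}
There are $2^{\oh(E\log E)}$ patterns.

\para{Step 4.}
The linear program of a pattern minimizes $T$. Its other variables are the
endpoints of the batches on the further machines. It requires that these batches
form a $T$-frame, and that each batch of a list ends no later than the next one
starts. For each class $i$ it also requires
\begin{align}
 T-s_i&\ge P_{i,1},\label{lp1}\\
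 q_i(T-s_i)+|X_{i,1}|+\dots+|X_{i,h}|&\ge P_{i,q_i+h}
   \qquad(1\le h\le e_i),\label{lp2}\\
 q_i(T-s_i)+|X_{i,1}|+\dots+|X_{i,e_i}|&\ge P(C_i).\label{lp3}
\end{align}
A solution is completed to a frame by adding $q_i$ machines with the single batch
$[s_i,T]$, for each class $i$.

\subsection{Analysis}

\begin{lemma}\label{sound}
Every feasible solution of one of these programs gives a sufficient $T$-frame.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{tracks}, listing the $q_i$ dedicated batches first and then
$X_{i,1},\dots,X_{i,e_i}$. The inequality $G_{i,k}\ge P_{i,k}$ follows from
\eqref{lp1} if $k\le q_i$, from \eqref{lp2} if $q_i<k\le q_i+e_i$, and from
\eqref{lp3} for larger $k$.
\end{proof}

\begin{lemma}\label{complete}
The program of some pattern has a feasible solution with $T=\OPT$.
\end{lemma}
\begin{proof}
Constraint \eqref{lp1} always holds for $T=\OPT$. If $m\ge c$ and $\OPT\ge T_1$,
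take $q_i=a_i$ and no further machines.

Otherwise take a canonical $\OPT$-frame. Let $q_i$ count its dedicated machines of
class $i$, and let $X_{i,1},\dots,X_{i,e_i}$ be the other tracks of class $i$ by
decreasing length. No track is longer than a dedicated batch. So the left sides
of \eqref{lp2} and \eqref{lp3} are $G_{i,q_i+h}$ and $\int n_i$, and both
constraints hold. Moreover, $\sum_ie_i\le E$.

It remains to show $|q_i-a_i|\le E$. This is clear if $m<c$, so let $m\ge c$ and
$\OPT<T_1$. The maximum in step~2 never increases. If $a_i\ge2$, the last increase
of $a_i$ therefore shows
\[
 s_i+\frac{P(C_i)}{a_i-1}\ge T_1>\OPT .
\]
Each track of class $i$ has length at most $\OPT-s_i$, so the class has at least
$a_i$ tracks. This is also true if $a_i=1$. Hence $a_i-q_i\le e_i\le E$. Since
$\sum_iq_i\le m=\sum_ia_i$, we also get
$q_i-a_i\le\sum_{i'\ne i}(a_{i'}-q_{i'})\le E$.
\end{proof}

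\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemmas~\ref{sound} and \ref{complete}, Algorithm~\ref{alg:exact} finds an
optimal schedule. Steps 1 and 2 take time $\oh(n\log n)$, using a heap in step~2.
Each program has $\oh(E)$ nonnegative variables and $\oh(E)$ constraints, so we can
solve it by enumerating bases in time $2^{\oh(E)}$. The best frame has at most
$m+E$ batches and $\oh(E)$ distinct endpoints. Filling it takes time
$\oh(n\log n+mE+E^2)$, and $mE\le m\log m+E2^E$. The total is
$\oh(n\log n)+2^{\oh(E\log E)}$.
\end{proof}

\section{Few Machines}\label{machines}

In this section setups are sequence-independent and $1/\eps$ is an integer. Let
$T_{\min}=\max\{N/m,\ \max_i(s_i+P_{i,1})\}$. Then
$T_{\min}\le\OPT\le2T_{\min}$ \cite[Appendix A.2]{DJ}. Following the dual
approximation framework \cite{HS}, we describe a test for a guess $T\ge T_{\min}$.
It either finds a schedule of makespan at most $(1+\eps)T$ or shows $T<\OPT$.

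Put
\[
 \gamma=\frac{\eps T}{15m},\qquad c'=\frac{15m^2}{\eps},\qquad
 \gamma'=\frac{\gamma}{c'} .
\]
A class is \emph{large} if $s_i+P(C_i)>\gamma$, and \emph{small} otherwise. Since
$N\le mT$, at most $c'$ classes are large.

\begin{algorithm}[h]
\caption{A $(1+\eps)$-dual Approximation}\label{alg:fptas}
\begin{enumerate}
\item Enumerate all outlines
\item For each outline, decide by dynamic programming whether it is good
\item If no outline is good, reject $T$. Otherwise insert the small classes into a
good outline and fill the resulting frame using Lemma~\ref{fill}
\end{enumerate}
\end{algorithm}

\para{Step 1.}
An \emph{outline} consists of at most $5m$ intervals in $[0,(1+\eps)T]$ whose
endpoints are multiples of $\gamma$. Each interval is placed on a machine. Some
intervals are \emph{bins}, and the others are partitioned into \emph{lanes}.
Intervals on the same machine, and intervals in the same lane, must have disjoint
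interiors. There are $(m/\eps)^{\oh(m)}$ outlines.

\para{Step 2.}
A \emph{supply} for a large class $i$ is a set of lanes together with one piece of
each bin. The length of a piece is a multiple of $\gamma'$, possibly zero. Each
piece, and each interval of a chosen lane, serves as a block: its first $s_i$
units are a setup and the rest is a batch. If it is not longer than $s_i$, it stays
idle. In this way every lane and every piece yields a track. The supply is
\emph{adequate} if, for all $k$, the $k$ longest of these tracks have total length
at least $P_{i,k}$. There are at most $5m$ tracks, so the test needs only
$P_{i,1},\dots,P_{i,5m}$ and $P(C_i)$.

An outline is \emph{good} if all large classes can get adequate supplies, with no
lane used twice, such that the length $f_W$ left in each bin $W$ satisfies
\begin{equation}\label{good}
 f_W\ge\gamma\quad\text{for all }W,\qquad
 \sum_W(f_W-\gamma)\ \ge\sum_{i\text{ small}}(s_i+P(C_i)).
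\end{equation}
We decide this with a dynamic program in the style of Horowitz and Sahni
\cite{HoS}. It goes through the large classes and records the set of used lanes
and the used length of every bin. Since $T/\gamma'=\oh(m^3/\eps^2)$, there are
$(m/\eps)^{\oh(m)}$ states and $(m/\eps)^{\oh(m)}$ supplies per class.

\para{Step 3.}
Place the pieces of the large classes consecutively in their bins. Then insert the
small classes by next fit, each as one block of length $s_i+P(C_i)$. A bin $W$ is
abandoned only after it has received more than $f_W-\gamma$ of these blocks. By
\eqref{good}, all small classes fit. By Lemma~\ref{tracks}, the result is a
sufficient $(1+\eps)T$-frame.

\subsection{Analysis}

\begin{lemma}\label{outline}
If $T\ge\OPT$, some outline is good.
\end{lemma}
\begin{proof}
Take a canonical $T$-frame. As intervals we use its windows and its tied blocks.
By Lemma~\ref{count} there are fewer than $5m$ of them. The tied blocks of each
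track of a large class form a lane. All other intervals are bins.

The intervals tile the used machines, so their endpoints cut $[0,T]$ into at most
$5m$ segments. Lengthen each segment to a multiple of $\gamma$ by adding an amount
in $[2\gamma,3\gamma)$. This keeps the order of all endpoints, lengthens each
interval by at least $2\gamma$, and adds at most $15m\gamma=\eps T$ in total. So we
obtain an outline.

By Lemma~\ref{forest}, a large class has at most one block in each window. Give
the class its lanes and, in each bin, the length of this block rounded up to a
multiple of $\gamma'$. No track has become shorter, so the supplies are adequate.

Rounding costs at most $c'\gamma'=\gamma$ per bin. Hence $f_W-\gamma$ is at least
the length that small classes occupied in $W$ in the canonical frame. All blocks
of a small class $i$ lie in bins, and their total length is at least
$s_i+P(C_i)$. This proves \eqref{good}.
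\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Try $T=(1+k\eps)T_{\min}$ for $k=0,\dots,1/\eps$. By Lemma~\ref{outline}, the first
accepted guess is at most $(1+\eps)\OPT$. So the makespan is at most
$(1+\eps)^2\OPT$, and we rescale $\eps$.

A class that is large for some guess is large for $T_{\min}$. For these at most
$c'$ classes we find the $5m$ longest jobs once, by linear-time selection. We also
sum the values $s_i+P(C_i)$ of all other classes once. After this, steps 1 and 2
take time $(m/\eps)^{\oh(m)}$ over all guesses. Step 3 is run once. A large class
has at most $5m$ batches and a small class has one, so this step takes time
$\oh(n)+(m/\eps)^{\oh(1)}$.
\end{proof}

For fixed $m$ the problem is therefore NP-hard only in the weak sense.

\begin{corollary}
For sequence-independent setups and fixed $m$, the value $\OPT$ can be computed
exactly in time polynomial in $N$.
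\end{corollary}
\begin{proof}
Take a canonical $\OPT$-frame. By Lemma~\ref{count}, the classes with more than
one batch have at most $10m$ batches in total. Consider the linear program that
minimizes $T$. Its other variables are the endpoints of the windows and tied
blocks, and the lengths of the loose blocks of these classes. It requires that
\begin{itemize}
\item the intervals lie in $[0,T]$ and keep their order on each machine and in
each track,
\item each block is at least as long as its setup,
\item each window is at least as long as its content, where a class with one batch
counts $s_i+P(C_i)$, and
\item the tracks of each class with several batches, in their present order,
satisfy $\sum_{h\le k}|X_h|\ge P_{i,k}$ for all $k$.
\end{itemize}
The canonical frame gives a solution, and every solution gives a sufficient frame.
So the optimum is $\OPT$. There are $\oh(m)$ variables, the coefficients lie in
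$\{0,\pm1\}$, and the right sides are integers. By Cramer's rule, $\OPT$ is a
fraction whose denominator is at most some $D=(2m)^{\oh(m)}$. Two such fractions
differ by at least $1/D^2$, and $\OPT\le N$. So Theorem~\ref{thm:fptas} with
$\eps=1/(2ND^2)$ determines $\OPT$.
\end{proof}

\section{Conclusion}

For fixed $m$, the preemptive problem now has an FPTAS, as its splittable and
non-preemptive relatives do. For fixed $c$ it is solvable exactly in near-linear
time, whereas the non-preemptive problem is NP-hard already for one class.

Several questions remain. A single class may need all $m$ machines, so the bound
$c+5m-4$ cannot be improved below $c+m-1$. What is the right constant? Can the
number of machines that change class be bounded by $\oh(c)$, or by a polynomial in
$c$ for sequence-dependent setups? Either bound would speed up
Algorithm~\ref{alg:exact}. Finally, Lemma~\ref{contact} relies on the machines being
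identical. We do not know whether there is an FPTAS for a fixed number of uniform
or unrelated machines.

\begin{thebibliography}{99}\small
\bibitem{CYZ} B. Chen, Y. Ye, and J. Zhang. Lot-sizing scheduling with batch setup
times. \emph{Journal of Scheduling} 9, 2006.
\bibitem{CJZ} L. Chen, K. Jansen, and G. Zhang. On the optimality of approximation
schemes for the classical scheduling problem. \emph{SODA}, 2014.
\bibitem{DFJ} M. A. Deppert, D. Fischer, and K. Jansen. A $(4/3+\eps)$-approximation
for preemptive scheduling with batch setup times. arXiv:2508.14528, 2025.
\bibitem{DJ} M. A. Deppert and K. Jansen. Near-linear approximation algorithms for
scheduling problems with batch setup times. \emph{SPAA}, 2019. arXiv:1810.01223.
\bibitem{HS} D. S. Hochbaum and D. B. Shmoys. Using dual approximation algorithms for
scheduling problems: theoretical and practical results. \emph{Journal of the ACM}
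34, 1987.
\bibitem{HoS} E. Horowitz and S. Sahni. Exact and approximate algorithms for
scheduling nonidentical processors. \emph{Journal of the ACM} 23, 1976.
\bibitem{JKMR} K. Jansen, K.-M. Klein, M. Maack, and M. Rau. Empowering the
configuration-IP: new PTAS results for scheduling with setups times. \emph{ITCS},
2019. arXiv:1801.06460.
\bibitem{LST} J. K. Lenstra, D. B. Shmoys, and \'E. Tardos. Approximation algorithms
for scheduling unrelated parallel machines. \emph{Mathematical Programming} 46, 1990.
\bibitem{MMMR} A. M\"acker, M. Malatyali, F. Meyer auf der Heide, and S. Riechers.
Non-preemptive scheduling on machines with setup times. \emph{WADS}, 2015.
\bibitem{McN} R. McNaughton. Scheduling with deadlines and loss functions.
\emph{Management Science} 6, 1959.
\bibitem{MP89} C. L. Monma and C. N. Potts. On the complexity of scheduling with
batch setup times. \emph{Operations Research} 37, 1989.
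\bibitem{MP93} C. L. Monma and C. N. Potts. Analysis of heuristics for preemptive
parallel machine scheduling with batch setup times. \emph{Operations Research} 41,
1993.
\bibitem{Sahni} S. Sahni. Preemptive scheduling with due dates. \emph{Operations
Research} 27, 1979.
\bibitem{Schmidt} G. Schmidt. Scheduling on semi-identical processors.
\emph{Zeitschrift f\"ur Operations Research} 28, 1984.
\bibitem{SW} P. Schuurman and G. J. Woeginger. Preemptive scheduling with
job-dependent setup times. \emph{SODA}, 1999.
\end{thebibliography}

\end{document}
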